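# Gravito-Electromagnetic Perturbations of Kerr-Newman-AdS Black Holes: Stability and the Loss of Isospectrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled perturbations of Kerr-Newman black holes have recently been separated for any cosmological constant. In anti-de Sitter space the spectral problem has remained open, because the boundary couples the two helicities. We derive the reflecting boundary conditions and reduce them to an exact quantization condition, valid at any spin and charge. It has two branches, which continue the axial and polar sectors and are not isospectral. We then prove four statements about the radiative equations. Real frequencies occur only at the superradiant threshold. Axisymmetric modes always decay. Below the Hawking-Reall bound at most finitely many modes fail to decay, and there are none if the rotation is slow. Above the bound there is a growing mode for every large azimuthal number.

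## I. Introduction

### A. Motivation and Background

Gravitational and electromagnetic perturbations of a Kerr-Newman (KN) black hole (BH) are coupled at linear order. Pani, Berti and Gualtieri [1] treated the coupled problem at first order in the spin. Their numerical study found no unstable quasinormal modes (QNMs) and indicated that axial and polar modes are isospectral. They also asked how a cosmological constant affects this picture.

For asymptotically flat BHs these questions are now largely settled. Numerical work reached nearly extremal spins [2]. Hintz [3] separated Chandrasekhar's radiative equations [4] and excluded real-frequency modes, and growing modes were addressed in [5]. Isospectrality was established at all subextremal spins, also in de Sitter space [6]. Metric reconstruction [7] and a Teukolsky-Starobinsky identity [8] are available as well.

Much less is known in anti-de Sitter (AdS) space. Yoshida [9] and Zhao [10] extended the separation to nonzero cosmological constant, and Zhao lists the AdS boundary conditions as an open problem. Hawking and Reall [11] argued that stability should hold when the horizon rotates more slowly than light at the boundary.

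Existing results concern other systems. For uncharged Kerr-AdS BHs the boundary conditions were found in [12]. Graf and Holzegel [13] excluded real modes away from the superradiant threshold, and threshold modes for part of the Hawking-Reall range. Beyond the bound, growing scalar modes [14] and gravitational perturbations of negative energy [15] are known. Nonrotating charged BHs were studied in [16], and supersymmetric BHs in five dimensions in [17]. We know of no analytic stability or instability theorem for the coupled perturbations of four-dimensional KN-AdS BHs.

### B. Executive Summary

We set the AdS radius to one and consider nonextremal BHs with charge $Q>0$, spin parameter $0\le a<1$ and horizon radius $r_+$. Define
$$\Xi=1-a^2,\qquad \omega_H=\frac{a\Xi}{r_+^2+a^2},\qquad \Omega=\omega_H+a .$$
Here $\Omega$ is the horizon angular velocity in the nonrotating boundary frame. The strict Hawking-Reall bound $\Omega<1$ is equivalent to $r_+^2>a$.

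A *mode* is a nonzero solution of the radiative equations, proportional to $e^{-i\omega t+im\varphi}$, that is regular on the axis and on the future horizon. It must also obey the conditions that follow from fixing the conformal metric and the Maxwell field at the boundary.

In Section II we write the separated equations as one $2\times2$ system with polynomial coefficients. In Section III we show that a mode exists only if the boundary value of the ingoing solution is an eigenvector of an explicit matrix, with eigenvalue
$$\tau_\pm=4iQ\omega\pm D .$$
The quantity $D^2$ is a polynomial in the frequency and the separation constant. The two signs replace the degenerate pair found in [1,6]. Our main result is proved in Sections III and IV.

**Theorem.**

1. *For any spin and charge, a mode with real frequency has $\omega=m\omega_H$.*
2. *For any spin and charge, there is no mode with $m=0$ and $\operatorname{Im}\omega\ge0$.*
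3. *If $\Omega<1$, there are at most finitely many modes with $\operatorname{Im}\omega\ge0$, counting all $m$ together. The BHs with $\Omega<1$ that have none form an open set, which contains every BH with $a=0$.*
4. *If $\Omega>1$, there is a mode with $\operatorname{Im}\omega>0$ for every sufficiently large $|m|$.*

Thus slowly rotating BHs are mode stable at any nonzero subextremal charge, with no expansion in the spin. The Hawking-Reall bound is the exact threshold between finitely and infinitely many growing modes. We do not prove that the finite number in part 3 is always zero.

## II. Formalism

### A. Background and radiative variables

The metric is
$$ds^2=\frac{\Delta}{\Sigma}\Big(dt-\frac{a\sin^2\vartheta}{\Xi}d\varphi\Big)^2-\frac{\Sigma}{\Delta}dr^2-\frac{\Sigma}{T^2}d\vartheta^2-\frac{T^2\sin^2\vartheta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2,$$
with $\Delta=(r^2+a^2)(1+r^2)-2Mr+Q^2$, $p=a\cos\vartheta$, $\Sigma=r^2+p^2$ and $T^2=1-p^2$. We write
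$$y=-ip,\qquad z=r+y,\qquad w=r-y,\qquad P=(y^2+a^2)(1+y^2)=a^2T^2\sin^2\vartheta ,$$
$$\gamma=\frac MQ,\qquad n=\gamma r-Q,\qquad b=\frac{\gamma^2-1-a^2}{2},\qquad c=\sqrt{b^2-a^2}.$$
We have $\Delta=n^2+(r^2-a)^2-[\gamma^2-(1+a)^2]r^2$, and $\Delta<0$ just inside $r_+$. Hence $\gamma>1+a$, so that $b>a$ and $c>0$. The frequency enters through
$$K(r)=\omega(r^2+a^2)-a\Xi m=\omega(r^2-b)-c\eta,\qquad k=iK ,$$
which defines $\eta$.

We use the Kinnersley tetrad, perturbed so that it stays aligned with the Maxwell field. The radiative variables are the linearized Newman-Penrose scalars
$$u^+=\Big(\Psi_0,\ \sqrt2z\Psi_1,\ \frac{\kappa}{\sqrt2z^2},\ \frac{w\sigma}{z^2}\Big),\qquad u^-=\Big(\frac{z^4\Psi_4}{\Delta^2},\ -\frac{z^3\Psi_3}{\sqrt2\Delta},\ -\frac{\Sigma\nu}{\sqrt2\Delta^2},\ \frac{z\lambda}{2\Delta}\Big).$$
Their equations are Eqs. (2.9) and (A.1) of [10]. Put
$$u^-=e^{\int k\,dr/\Delta+\int k\,dy/P}\Big(\frac{X_1}{\Delta^2P},\ \frac{iX_2}{\Delta\sqrt P},\ \frac{iX_3}{\Delta^2\sqrt P},\ \frac{X_4}{\Delta P}\Big).$$
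The equations then read
$$\begin{aligned}(\partial_y-3/z)X_1-(\delta_r+3\Delta/z)X_2&=-2F_+X_3,\\ (\partial_r-3/z)X_1-(\delta_y+3P/z)X_2&=2F_-X_4,\\ (\delta_r+3\Delta/z)X_4+(\delta_y+3P/z)X_3&=wX_1/z^2,\\ (\partial_r-3/z)X_3+(\partial_y-3/z)X_4&=2wX_2/z^2,\end{aligned}\tag{1}$$
where $\delta_r=\Delta\partial_r+2k(r)-\Delta'$, $\delta_y=P\partial_y+2k(y)-P'$ and $F_\pm=3(M-Q^2/w)\pm Q^2z/w^2$. The same holds for $u^+$ with $k\to-k$.

### B. Separation of the angular dependence

Let $\sigma_1,\sigma_3$ be Pauli matrices and $J=\sigma_3\sigma_1$. Define
$$N(r)=n\sigma_3+(r^2-b)\sigma_1+cJ,\qquad \mathsf k=i(\omega\sigma_1+\eta J),$$
so that $N^2=\Delta$ and $N\mathsf k+\mathsf kN=2k$. Let $\tilde N(y)$ be $N(y)$ with $n$ replaced by $\gamma y$, so that $\tilde N^2=P$. For two-component vectors write $\phi\wedge\psi=\phi^TJ\psi$ and $\phi\vee\psi=\phi^T\sigma_1\psi$. Appendix A shows that
$$X=\Big(\frac{N\phi\wedge\tilde N\tilde\phi}{w},\ \frac{\phi\wedge\tilde\phi}{w},\ \frac{N\phi\vee\tilde\phi}{2Qz},\ -\frac{\phi\vee\tilde N\tilde\phi}{2Qz}\Big)\tag{2}$$
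solves (1) if $\phi(r)$ and $\tilde\phi(y)$ satisfy
$$N\phi'-N'\phi+\mathsf k\phi=\mu\phi,\qquad \tilde N\tilde\phi'-\tilde N'\tilde\phi+\mathsf k\tilde\phi=\mu\tilde\phi .\tag{3}$$
These are the separated equations of [3,10] in another frame. The radial equation keeps its form under $r\to-1/r$, $(N,\phi)\to(N,\phi)/r^2$. Infinity is therefore an ordinary point, with boundary value $\phi_\infty=\lim\phi/r^2$. We abbreviate
$$E=\mu-\mathsf k,\qquad \mathcal C=\det E=\mu^2+\omega^2-\eta^2 .$$

Set $\mathcal B=p^2+b+c$ and $ds=d\vartheta/T$. Define $v$ by
$$\big(\tilde\phi_2,\ (\tilde N\tilde\phi)_2\big)=P^{1/4}\mathcal B^{1/2}e^{-\int k\,dy/P}\,\big(v_1,\ i\sqrt P\,v_2\big).$$
The angular equation becomes $\mathsf Av=\mu v$, with
$$\begin{aligned}\mathsf A&=J\partial_s+V+\Big(\tfrac34\partial_s\ln P+\frac{3p\sqrt P}{\mathcal B}\Big)\sigma_1+\gamma\Big(\frac12-\frac{p^2}{\mathcal B}\Big)(1+3\sigma_3),\\ V&=\frac{K(y)}{\sqrt P}\sigma_1+\frac{\omega-\eta}{\mathcal B}\big(\sqrt P\sigma_1-\gamma p\sigma_3\big),\qquad V^2=\frac{K(y)^2}{P}-\omega^2+\eta^2 .\end{aligned}\tag{4}$$
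Regularity on the axis means $v\in L^2(ds)$. For real $\omega$ the operator $\mathsf A$ is self-adjoint with discrete spectrum [3,10]. Its eigenvalues are simple and grow linearly.

Changing $\omega$ is a bounded perturbation, so the root vectors are complete for all complex $\omega$ by Keldysh's theorem [18]. Every mode therefore has a nonzero spectral projection. Applying a suitable power of $\mathsf A-\mu$ to it gives a separated mode.

In the variables $v$ the separation extends continuously to $a=0$. There $\mathsf A$ acts on spin-weighted harmonics. With $j=\mu+\gamma$ and $\Lambda=\ell(\ell+1)$, its eigenvalues obey
$$j(j-3\gamma)=\Lambda-2,\qquad \ell\ge\max(1,|m|),\qquad j\ne0 .\tag{5}$$

### C. Boundary conditions

Regularity on the future horizon [10] requires that
$$\phi=(r-r_+)^\alpha\times\text{smooth},\qquad \alpha=1-\frac{2iK(r_+)}{\Delta'(r_+)} .\tag{6}$$
This fixes $\phi$ up to scale when $\operatorname{Im}\omega\ge0$ or $\alpha\notin\mathbb Z$. The conjugate field $\overline{u^+}$ separates with the same $\mu$. Its radial part $\chi$ solves (3) with $\mathsf k\to-\mathsf k$ and is smooth at $r_+$.

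At infinity we require a Fefferman-Graham expansion in which the conformally flat boundary metric is unperturbed and the pullback of the Maxwell field vanishes. Consider the reflection through the boundary.

- The compactified metric is even through second order.
- The rescaled Weyl tensor is even at the boundary, because its magnetic part is the Cotton tensor of the boundary metric [19].
- The Maxwell field is odd at the boundary. Maxwell's equations determine its normal derivative, so it is odd to first order.

The reflection therefore exchanges the two principal null directions to first order. In a symmetrically normalized tetrad, the leading coefficients satisfy
$$\Psi_0=\bar\Psi_4,\qquad \Psi_1=\bar\Psi_3,\qquad \kappa=-\bar\nu,\qquad \sigma=-\bar\lambda .$$
Equivalently, $4u^-\simeq\mathrm{diag}(1,-1,1,-1)\,\overline{u^+}$ at leading order. Appendix A shows that, after a constant rescaling of $\chi$, these four conditions reduce to
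$$\chi_\infty=\sigma_3\phi_\infty .\tag{7}$$

## III. Quasinormal mode condition for the coupled system

### A. The Teukolsky-Starobinsky map

Differentiating (3) three times gives
$$N\phi''=E\phi'+N''\phi,\qquad N\phi'''=(E-N')\phi''+N''\phi',\qquad (N\phi''')'=(E-N')\phi''' .$$
By the last equation,
$$\phi^o=e^{2\int k\,dr/\Delta}\,\Delta N\phi'''$$
solves (3) with $\mathsf k\to-\mathsf k$. We normalize the exponential to one at infinity.

Let $Y=N\phi''-N'\phi'+N''\phi$, so that $Y'=N\phi'''$. Using $NE=(\mu+\mathsf k)N-2k$ we find
$$\Delta Y=\mathcal G\phi,\qquad \Delta Y'+2kY=\mathcal P\phi ,\tag{8}$$
where
$$\begin{aligned}\mathcal G&=(E-N')N(E+N')+2\Delta N''\\&=(\mathcal C+N'^2)N-2kE+\mu[N,N']+\operatorname{tr}(N'N\mathsf k)-\Delta'N'+2\Delta N'',\\ \mathcal P&=(E-N')(\mu+\mathsf k)(E+N')+(E-N')NN''+N''N(E+N')+4kN''.\end{aligned}$$
Multiplying out shows that $\mathcal P$ is constant:
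$$\mathcal P=\pi_0-i(4Q\omega\sigma_3+\pi_2\sigma_1+\pi_3J),$$
$$\pi_0=\mu(\mathcal C-\gamma^2-4b)-4c\gamma,\quad \pi_2=\omega(\mathcal C-\gamma^2+4b)+4c\eta,\quad \pi_3=\eta(\mathcal C-\gamma^2-4b)-4c\omega .$$
The matrix $\mathcal G$ is quadratic in $r$, with leading coefficient
$$\mathcal G_\infty=(\mathcal C+\gamma^2-4b)\sigma_1+(2\mu\gamma+4c)J-4Q\sigma_3-2i\omega E+2i\gamma\eta .$$

Thus $\phi^o=e^{2\int k\,dr/\Delta}\,\mathcal T\phi$, where $\mathcal T=\mathcal P-2k\mathcal G/\Delta$. Comparing Wronskians shows that $\det\mathcal T$ is constant. Evaluating it at a zero of $k$ gives
$$\det\mathcal T=\det\mathcal P=D^2+16Q^2\omega^2,\qquad D^2\equiv\pi_0^2+\pi_2^2-\pi_3^2 .\tag{9}$$
Reversing the sign of $\mathsf k$ turns $\mathcal T$ into its adjugate. For real $\omega$ and $\mu$, the matrix $J\mathcal G$ is Hermitian, while $J\mathcal P$ and $J\mathcal T$ are anti-Hermitian. All these formulas hold for the angular equation with $Q\to0$ at fixed $\gamma$.

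### B. The two branches and isospectrality

Since $\chi$ is smooth, $\chi^o$ has the form (6) and is a multiple of $\phi$. By (7), $\phi_\infty$ is then an eigenvector of $(\operatorname{adj}\mathcal T_\infty)\sigma_3$, and hence of $\sigma_3\mathcal T_\infty$. Here $\mathcal T_\infty=\mathcal P-2i\omega\mathcal G_\infty$. The matrix $\sigma_3\mathcal T_\infty$ has trace $8iQ\omega$ and determinant $-\det\mathcal P$. Every separated mode therefore satisfies
$$\boxed{\ \sigma_3\mathcal T_\infty\,\phi_\infty=(4iQ\omega\pm D)\,\phi_\infty\ }\tag{10}$$
Conversely, if (10) holds with $\tau_\pm\neq0$, then $\chi=\phi^o/\tau_\pm$ is smooth and satisfies (7).

At $a=0$ the two signs give the axial and polar conditions (Section IV A), and we keep these names at finite spin. When $D\ne0$ the two eigenvectors are distinct, whereas $\phi$ is unique. *No separated mode with $D\neq0$ and $\alpha\notin\mathbb Z$ is both axial and polar.* The mode-by-mode degeneracy of [1,6] is thus lost at every spin and charge.

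### C. Real frequencies

As in [13], we combine the boundary condition with the Teukolsky-Starobinsky map.

**Lemma 1.** *If $\omega$ is real and $\mu$ is an angular eigenvalue, then $D^2>0$.*

*Proof.* At $a=0$ we have $D^2=j^2\Lambda^2$, so let $a>0$. At the two poles the exponents of $\tilde\phi$ are $0$ and $\tilde\alpha=1\pm m$. The $L^2$ solution is analytic there. Moreover $\tilde\phi$ and $\tilde N\tilde\phi$ vanish at least to orders $\max(\tilde\alpha,0)$ and $\max(\tilde\alpha+1,0)$. It follows that $\tilde\phi^o$ obeys the same conditions with $\tilde\alpha\to2-\tilde\alpha$.

Suppose $\tilde\phi^o=0$, so that $\tilde\phi$ is a quadratic polynomial. The vanishing orders exclude this for $|m|\ge2$. For $|m|\le1$ they force $\tilde\phi$ to be a scalar polynomial times a common null vector of $\tilde N(ia)$ and $\tilde N(-ia)$. There is no such vector, because $\gamma\neq0$.

Since $\tilde N(-y)=-\sigma_3\tilde N(y)\sigma_3$, the function $\sigma_3\tilde\phi^o(-y)$ is an eigenfunction of the original angular problem. It therefore equals $\tau\tilde\phi(y)$ with $\tau\ne0$. Base the exponential at $y=0$. Then $\tau$ is an eigenvalue of $\sigma_3\tilde{\mathcal T}(0)$, which is traceless with determinant $-D^2$. This matrix and $\tilde\phi(0)$ can both be made real by multiplying the second component by $i$. Hence $\tau$ is real and $D^2=\tau^2>0$. ∎

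For real parameters $\bar\phi$ and $\phi^o$ solve the same equation. Their normalized Wronskian
$$\mathcal F=\phi^\dagger J\mathcal T\phi/\Delta$$
is constant and purely imaginary. By (10), $\mathcal F=-\tau_\pm\,\phi_\infty^\dagger\sigma_1\phi_\infty$. The last factor is real and $\operatorname{Re}\tau_\pm=\pm D\ne0$, so $\mathcal F=0$.

Hence $\bar\phi$ is proportional to $\phi^o$, which is nonzero by (9) and smooth at the horizon. This forces $K(r_+)=0$ and proves **part 1**.

## IV. Stability results

### A. Nonrotating black holes and static perturbations

We treat together the cases $a=0$ and $\omega=m=0$. Write $\phi=(f,h)$ and
$$d=b-c,\qquad A=r^2-d,\qquad q=(\mu-\gamma)A+2rn .$$
At the horizon $n^2=-A(A-2c)$, so $A(r_+)\ge0$. Equation (3) and its derivative give
$$\Delta f'=[jn+2(r-i\omega)A]f+qh,\qquad \Delta f''+2kf'=(\mu j+2A)f+q'h .$$
Eliminating $h$ and setting $S=Af'-2rf$, we obtain
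$$\Delta(qS'-q'S)+2kqS=\big[(\pi_0+4iQ\omega)A^2+4\mu d\Delta\big]f .\tag{11}$$
At infinity $S/r^2\to jh_\infty-2i\omega f_\infty$.

**Lemma 2.** *In both cases $\mu$, $\pi_0$ and $q(r)$ have the same sign for $r>r_+$. If $A(r_+)>0$, this also holds at $r=r_+$.*

*Proof.* Here $\pi_0=\mu^3-(\gamma^2+4b)\mu-4c\gamma$, and $\pi_0(-\gamma)\ge0>\pi_0(\gamma)$. Its extreme roots therefore satisfy $\mu_-\le-\gamma$ and $\mu_+>\gamma$.

By (5), the eigenvalues lie outside $[\mu_-,\mu_+]$ at $a=0$. By Lemma 1 they cannot cross a root as $a$ increases at fixed $\gamma$. Hence $\mu$ and $\pi_0$ have the same sign.

If $A(r_+)>0$, then $q(r_+)=A(\mu-\mu_*)$ with $\mu_*=\gamma-2rn/A$. Using $\Delta(r_+)=0$,
$$\pi_0(\mu_*)=-\frac{\Delta'}{rA}\big[\mu_*(r^2+d)+\gamma(r^2-d)\big]\Big|_{r_+}.$$
This is negative if $\mu_*>\gamma$ and positive if $\mu_*<-\gamma$. Thus $\mu_*\in[\mu_-,\mu_+]$ and $\mu q(r_+)>0$. If $A(r_+)=0$, then $q(r_+)=0$.

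Finally, $\mu q$ is strictly convex and $\mu q(0)\le0$. It is therefore positive for $r>r_+$. ∎

*Static perturbations.* For $\omega=m=0$, condition (10) says that $f_\infty h_\infty=0$. Equation (11) becomes
$$\Big(\frac fA\Big)'=\frac{S}{A^2},\qquad \Big(\frac Sq\Big)'=\Big(\frac{\pi_0A^2}{\Delta}+4\mu d\Big)\frac{f}{q^2}.$$
The regular solution has $f/A\to0$ at the horizon, so we may take $f,S>0$ just outside it. By Lemma 2, $f/A$ and $\mu S/q$ then increase all the way to infinity. Hence $f_\infty h_\infty\ne0$, and there is no such mode.

*Nonrotating BHs.* Let $a=0$ and $dr_*=r^2dr/\Delta$, with $r_*=0$ at infinity. A subscript $*$ denotes $d/dr_*$. Put
$$g=j-\frac{2Q}r,\qquad U=e^{i\omega r_*}\frac Sq,\qquad \hat f=e^{i\omega r_*}\frac f{r^2},\qquad G=4Q\hat f-g^2U .$$
Since $\pi_0=j\Lambda$, Eq. (11) gives
$$(\partial_*-i\omega)\hat f=\frac{g\Delta}{r^4}U,\qquad g^2(\partial_*+i\omega)U=(j\Lambda+4iQ\omega)\hat f .$$
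It follows that $G_*=i\omega g^2U-j\Lambda\hat f$ and
$$(g^{\pm2}\psi_*)_*+\omega^2g^{\pm2}\psi=\frac{j\Lambda\Delta}{g\,r^4}\,g^{\pm2}\psi .\tag{12}$$
The upper sign applies to $\psi=U$ and the lower to $\psi=G$. These are the axial and polar equations of [4] in Sturm-Liouville form.

The eigenvectors in (10) are $(j,\,2i\omega)$ and $(i\omega j,\,\Lambda-2\omega^2)$. They correspond to $U=0$ and to $G_*=0$ at infinity, respectively.

By Lemma 2 the potential in (12) is positive. Both functions behave as nonzero multiples of $e^{-i\omega r_*}$ at the horizon. Multiplying (12) by $\bar\psi$ and integrating excludes $\operatorname{Im}\omega>0$ and $\omega=0$. Part 1 excludes the other real frequencies.

### B. A bound on modes that do not decay

**Proposition.** *On a compact set of BHs with $\Omega<1$, all solutions of (10) with $\operatorname{Im}\omega\ge0$ and $\mu$ an angular eigenvalue have bounded $\rho=|\omega|+|m|+|\mu|$. For $m=0$ this holds on any compact set of BHs.*

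*Proof.* Suppose $\rho\to\infty$ along a sequence. Pass to a subsequence on which the BH parameters and $(\omega,m,\mu)/\rho$ converge, and denote the rescaled limits by hats. Below, $\epsilon$ and $C$ are positive constants.

Let $\omega'=\omega-m\omega_H$. Appendix B shows that $\mathcal C=e_0+e_1\omega'+e_2\omega'^2$ with real coefficients. They satisfy $0\le e_2\le a^2$, $|e_1|\le C(1+|m|)$ and $e_0-m^2\omega_H^2\ge\epsilon m^2-C$. For $r\ge r_+$ we also have
$$\Delta\ge(r^2-r_+^2)^2,\qquad (r^2+a^2)^2-a^2\Delta\ge\Xi r^4 .$$
The first inequality holds because the difference is a convex quadratic with a zero of positive slope at $r_+$. The second follows from $2Mr_+>Q^2$.

Now $K=m\omega_H(r^2-r_+^2)+\omega'(r^2+a^2)$, and $\rho^2\le C(1+m^2+|\omega'|^2+|e_0|)$. For large $\rho$ this gives
$$\begin{aligned}\operatorname{Im}\big[\bar\omega'(K^2-\mathcal C\Delta)\big]&=\operatorname{Im}\omega\cdot\mathcal E,\\ \mathcal E&\equiv|\omega'|^2\big[(r^2+a^2)^2-e_2\Delta\big]+e_0\Delta-m^2\omega_H^2(r^2-r_+^2)^2\\&\ge\epsilon\big(|\omega'|^2r^4+\rho^2\Delta\big).\end{aligned}\tag{13}$$
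By part 1, either $\operatorname{Im}\omega>0$ or $\omega'=0$. We show that $\phi_\infty$ tends to an eigenvector of $\sigma_1\hat E$, and that the eigenvalue is simple and nonzero. Appendix B shows that the following two cases are exhaustive.

*Case 1: $\operatorname{Im}\hat\omega>0$, or $\hat\omega$ is real and $\hat{\mathcal C}=0$.* Here $\operatorname{Im}\omega>0$, because $\omega'=0$ implies $\hat{\mathcal C}>0$. Let $\zeta^2=\mathcal C\Delta-K^2$. By (13), both $\omega'$ and $-\zeta^2/\omega'$ lie in the upper half-plane. So $\zeta$ has a continuous branch with $\operatorname{Re}\zeta\ge0$ and $\zeta(r_+)=-k(r_+)$.

Moreover $|\zeta|\ge\epsilon\rho r^2$. This follows from (13) if $\operatorname{Im}\hat\omega>0$, and from Appendix B otherwise.

Use the coordinate $-1/r$ and the correspondingly rescaled coefficients. The eigenvalues of $N(E+N')$ differ by $2\zeta+\Delta'+O(\Delta)$, whose real part is at least $-C\Delta$. In the eigenbasis, the ratio $t$ of the two components of $\phi$ vanishes at the horizon and obeys
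$$t'=-\frac{2\zeta+\Delta'}{\Delta}\,t+b_0+b_1t+b_2t^2 .$$
The functions $b_i$ are bounded in $C^1$. Subtracting $b_0\Delta/(2\zeta+\Delta')$ from $t$ and applying Gronwall's inequality gives $t=O(1/\rho)$.

The limiting eigenvalue of $\sigma_1\hat E$ is $-i\hat\omega+\hat\zeta_\infty$. It is simple because $\hat\zeta_\infty\ne0$. If $\operatorname{Im}\hat\omega>0$ it has positive real part, and otherwise it equals $-2i\hat\omega\neq0$.

*Case 2: $\hat\omega$ is real and $\hat{\mathcal C}>0$.* Appendix C reduces the radial problem to
$$Z_{**}+\frac{K^2-(\mathcal C+W)\Delta}{r^4}Z=0,\qquad \Big(\cos\beta\,Z+\sin\beta\,\frac{Z_*}\rho\Big)\Big|_\infty=0 ,\tag{14}$$
with $r_*$ defined as above and $Z$ ingoing at the horizon. Here $W=O(\rho)$, $\operatorname{Im}W=O(\operatorname{Im}\omega)$ and $\operatorname{Im}\beta=O(\operatorname{Im}\omega/\rho)$.

Normalize $|Z|^2+|Z_*/\rho|^2=1$ at infinity. If $\operatorname{Im}\omega>0$, multiply (14) by $\bar\omega'\bar Z$, integrate, and take the imaginary part. The boundary term is $O(\rho\operatorname{Im}\omega)$. If $\omega'=0$, multiply by $\bar Z$ and take the real part. In either case (13) yields
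$$\int\Big(|Z_*|^2+\epsilon\rho^2\frac{\Delta}{r^4}|Z|^2\Big)dr_*\le C\rho .$$
In the variable $\rho r_*$, a subsequence of $Z$ therefore converges to a nonzero square-integrable solution of $Z''=(\hat{\mathcal C}-\hat\omega^2)Z$ on a half-line. This requires $\hat{\mathcal C}>\hat\omega^2$, and the limit is a pure exponential. So $\phi_\infty$ again tends to an eigenvector of $\sigma_1\hat E$ with a simple eigenvalue. The eigenvalue is nonzero because $\det\hat E=\hat{\mathcal C}$.

*Contradiction.* To leading order $\mathcal T_\infty=\sigma_1(\sigma_1E)^3$. The limit of (10) then makes $\phi_\infty$ an eigenvector of $\sigma_3\sigma_1=J$, so $\phi_\infty^T\phi_\infty=0$. But $\sigma_1\hat E$ is a symmetric matrix with distinct eigenvalues, and its eigenvectors have $\phi^T\phi\ne0$. ∎

### C. Axisymmetric modes and slow rotation

For each $m$, the solutions are the common zeros of two functions of $(\omega,\mu)$: the angular Wronskian and $\phi_\infty\wedge\sigma_3\mathcal T_\infty\phi_\infty$. Both are holomorphic near $\operatorname{Im}\omega\ge0$ and continuous in the BH parameters, including at $a=0$.

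Let $\Omega<1$. On a complex curve of common zeros $\omega$ cannot be constant, because the angular spectrum is discrete. If such a curve met $\operatorname{Im}\omega\ge0$, the Proposition would make $\operatorname{Im}\omega$ attain a maximum on it, which is impossible. The zeros with $\operatorname{Im}\omega\ge0$ are thus isolated and bounded, hence finite in number.

By the Proposition, a limit of BHs that have such a zero also has one. The BHs without one therefore form an open set. It contains $a=0$ by Section IV A. (For $\operatorname{Im}\omega\ge 0$ a zero with $\tau_\pm=0$ is also a mode: then $\phi^o=0$, $\phi$ is a polynomial, and at $\operatorname{Re}\alpha\ge1$ this requires $\alpha=1$ or $2$. The value $\alpha=1$ is excluded by Lemma 1 and (9). For $\alpha=2$ see the remark at the end of Appendix A.) This proves **part 3**.

Next we use the usual continuity argument [3,20]. Along a compact path of BHs covered by the Proposition, the Brouwer degree of the pair of functions on $\operatorname{Im}\omega>0$ is constant unless a real zero occurs. The degree vanishes at $a=0$, and every isolated zero of a holomorphic map contributes positively.

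For $m=0$, real zeros are excluded by part 1 and the static result of Section IV A. The parameter set $0<Q^2<3r_+^4+(1+a^2)r_+^2-a^2$ is connected. This proves **part 2**.

### D. Superradiant instability

Let $r_+^2<a$ and $m\to+\infty$. Negative $m$ follows from the symmetry $(\omega,m)\to(-\bar\omega,-m)$. Here hats denote scaling by $m$. We use the standard WKB theorem for simple turning points, whose errors tend to zero uniformly under bounded analytic changes of the parameters [21].

For $0<\omega\le m\omega_H$ we have $K(y)<0$ on the sphere, and $K(y)^2/P$ is a single well centered on the equator. At $\omega=m\omega_H$ its minimum is $\omega^2r_+^4/a^2<\omega^2$. Fix $\hat\omega$ slightly below $\omega_H$, and choose $\hat{\mathcal C}$ with
$$\min\hat K(y)^2/P<\hat{\mathcal C}<\hat\omega^2 .$$
Since $V^2\ge0$ in (4), this corresponds to a real $\hat\mu\ne0$. The angular problem has two simple turning points, so its eigenvalues near $m\hat\mu$ have asymptotically constant spacing. We follow the nearest one. It is analytic in a disc of fixed radius about each real $\omega=m\hat\omega+O(1)$. By Appendix B, $d\mathcal C/d\omega\le C$ along the real branch.

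The quartic $\hat K^2-\hat{\mathcal C}\Delta$ is positive at $r_+$ and at infinity, and negative where $\hat K=0$. It has no cubic term, so it has exactly two zeros beyond $r_+$, both simple. An inner allowed region with $K<0$ is thus separated by a barrier from an outer well with $K>0$.

We apply (14). The ingoing solution grows across the barrier, so in the well it is a standing wave up to $o(1)$. After normalization, the boundary condition reads $\sin I(\omega)=o(1)$, where
$$I=\int_{\rm well}\frac{\sqrt{K^2-\mathcal C\Delta}}{\Delta}\,dr+\text{const}+o(1)$$
for bounded changes of $\omega$, with a real constant. Since $K>0$ in the well and $d\mathcal C/d\omega\le C$, we have $\epsilon\le dI/d\omega\le C$ on the real axis. Choose a real $\omega_0=m\hat\omega+O(1)$ at which $\sin I=0$. Rouché's theorem gives an exact solution of (10) with $\omega-\omega_0\to0$. It is a mode, because $\tau_\pm\simeq\pm\mathcal C^{3/2}\ne0$.

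To find the sign of $\operatorname{Im}\omega$, take $r_0$ in the inner allowed region. From (14),
$$\operatorname{Im}(\bar ZZ_*)\big|_{r_0}=\operatorname{Im}(\bar ZZ_*)\big|_\infty+\int_{r_0}^\infty\operatorname{Im}\big[K^2-(\mathcal C+W)\Delta\big]\frac{|Z|^2}{r^4}\,dr_* .$$
The left side is positive, since $Z$ is ingoing and $K<0$ there.

The imaginary part in the integrand equals $\operatorname{Im}\omega\,[2K(r^2+a^2)-e_1\Delta+O(r^4)]$. Here $K$ and $e_1\le C$ are evaluated with reference frequency $\operatorname{Re}\omega$. The bracket is at least $\epsilon mr^4$ near the well and is $O(m)$ elsewhere, where $Z$ is exponentially smaller. The boundary term is smaller than the well contribution by a factor $1/m$.

The right side is therefore $\operatorname{Im}\omega$ times a positive number. Hence $\operatorname{Im}\omega>0$, which proves **part 4**.

## V. Conclusions

We have reduced the gravito-electromagnetic spectrum of KN-AdS BHs to the exact condition (10). The reflecting boundary preserves separability but removes the axial-polar degeneracy. Slowly rotating BHs are mode stable at any nonzero subextremal charge, and axisymmetric modes decay at any spin. The Hawking-Reall bound separates finitely from infinitely many growing modes.

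Three limitations should be stated.

- We have not excluded finitely many growing modes with $m\ne0$ at finite spin and $\Omega<1$, and our slow-rotation neighborhood is not explicit. By Section IV C, such modes can appear along a path from $a=0$ only through a solution of (10) with $\omega=m\omega_H$.
- As in [3,13], the Theorem concerns the radiative equations. We do not treat perturbations whose radiative variables vanish, and we do not reconstruct the metric of the growing modes.
- The borderline $\Omega=1$ is not covered by parts 3 and 4, and extremal BHs are not covered at all. These cases include the supersymmetric solutions mentioned in [1].

## Appendix A: Derivation of the separated equations

The radial equation (3) is equivalent to each of
$$(N\phi)'=(\mu-\mathsf k+2N')\phi,\qquad \delta_r\phi=(\mu+\mathsf k-N')N\phi ,$$
and likewise for $\tilde\phi$. A traceless matrix changes sign when moved across $\wedge$. When it is moved across $\vee$, only its $\sigma_3$ part changes sign, an operation we denote by $\sharp$. Also $\sigma_3\phi\wedge\psi=\phi\vee\psi=-\phi\wedge\sigma_3\psi$.

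Insert (2) into (1) and use $\Delta=N^2$ and $P=\tilde N^2$. The terms containing $\mu$ and $\mathsf k$ cancel. The first and second equations reduce to
$$2\tilde N'-N'+\Big(\frac3z-\frac1w\Big)(N-\tilde N)=\frac{wF_+}{Qz}\sigma_3,\qquad \tilde N'-2N'+\Big(\frac3z+\frac1w\Big)(N-\tilde N)=\frac{wF_-}{Qz}\sigma_3 .$$
The third and fourth both reduce to
$$N'^\sharp-\tilde N'-\frac2z(N^\sharp-\tilde N)=-\frac{2Q}{z}\sigma_3 .$$
These identities follow from $N-\tilde N=(\gamma w-Q)\sigma_3+wz\sigma_1$ and $N^\sharp-\tilde N=(Q-\gamma z)\sigma_3+wz\sigma_1$.

The matrices $N,\tilde N,\sigma_3$ are linearly independent, because $cwz\ne0$. Hence (2) is an invertible change of variables on $\mathbb C^2\otimes\mathbb C^2$. For an arbitrary tensor field, the same calculation gives the forms
$$N\cdot\wedge\,\cdot,\qquad \cdot\wedge\tilde N\cdot,\qquad N\cdot\vee\,\tilde N\cdot,\qquad \cdot\vee\cdot$$
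applied to the difference of the two operators in (3). These forms are also independent, so no solution of (1) is lost.

Complex conjugation reverses $k$ and $y$, so $\overline{u^+}$ is built from $\chi\otimes\sigma_3\tilde\phi$. Omitting factors common to corresponding components, the boundary values are
$$\begin{aligned}u^-&:\ \big(\sigma_1\phi_\infty\wedge\tilde N\tilde\phi,\ \ \phi_\infty\wedge\tilde\phi,\ \ \sigma_1\phi_\infty\vee\tilde\phi,\ \ \phi_\infty\vee\tilde N\tilde\phi\big),\\ \overline{u^+}&:\ \big(\sigma_1\chi_\infty\vee\tilde N\tilde\phi,\ \ \chi_\infty\vee\tilde\phi,\ \ \sigma_1\chi_\infty\wedge\tilde\phi,\ \ \chi_\infty\wedge\tilde N\tilde\phi\big).\end{aligned}$$
They agree with signs $(+,-,+,-)$ exactly when $\phi_\infty=-\sigma_3\chi_\infty$. This gives (7).

*Remark.* A solution of (10) with $\alpha=2$ and $\phi^o=0$ is also a mode. In this case $\phi=(r-r_+)^2\phi_\infty$ with $N(r_+)\phi_\infty=0$. Equation (3) then gives $(N'+\mathsf k)\phi_\infty=\mu\phi_\infty$ at $r_+$. The traceless matrix $N'+\mathsf k$ acts as $-\mu$ modulo $\phi_\infty$, so $N(\mu+\mathsf k+N')=0$ at $r_+$. The equation for $\chi$ is therefore regular at the horizon. All its solutions are smooth, and one of them satisfies (7).

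## Appendix B: Estimates for the angular eigenvalue

Let $\mathsf Av=\mu v$ with $\|v\|=1$, and let $\langle\cdot\rangle$ denote the expectation value in $v$. For a real reference frequency $\omega_0$, write $\mathsf A=\mathsf A_0+(\omega-\omega_0)\mathsf B$. The matrix $\mathsf B=\partial_\omega V$ is bounded and Hermitian, so $|\operatorname{Im}\mu|\le C|\operatorname{Im}\omega|$. Moreover
$$\mu^2=\|\mathsf A_0v\|^2+(\omega-\omega_0)\langle\{\mathsf A_0,\mathsf B\}\rangle+(\omega-\omega_0)^2\langle\mathsf B^2\rangle .$$
The matrix $\mathsf B$ anticommutes with $J$, and its $\sigma_1$ part vanishes at the poles. Hence $\{\mathsf A_0,\mathsf B\}=\{V_0,\mathsf B\}+O(1)$, where the subscript $0$ refers to $\omega_0$. By (4), $\mathcal C=e_0+e_1(\omega-\omega_0)+e_2(\omega-\omega_0)^2$ with real coefficients and
$$e_1=2\langle K_0(y)/T^2\rangle+O(1),\qquad e_2=\langle a^2\sin^2\vartheta/T^2\rangle\le a^2 .$$
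On a real branch, $d\mathcal C/d\omega=e_1$ by the Hellmann-Feynman formula.

Let $\xi$ be $\sin\vartheta$ times a real smooth function of size $O(|m|+|\omega_0|)$. Put $\mathsf W=V_0+(\xi-K_0/\sqrt P)\sigma_1$, which is bounded. Expanding $\|(\mathsf A_0-\mathsf W)v\|^2\ge0$ in the same way gives
$$e_0\ge\big\langle2\xi K_0/\sqrt P-\xi^2\big\rangle-C(1+|m|+|\omega_0|).$$
We use three choices of $\xi$.

(a) Take $\xi=-m\Xi r_+^4T\sin\vartheta/[(r_+^2+a^2)(r_+^2+p^2)]$. For $0\le\omega_0/m\le\omega_H$ this gives
$$e_0\ge\frac{m^2\Xi^2r_+^4}{(r_+^2+a^2)^2}-C(1+|m|).$$
The leading term exceeds $m^2\omega_H^2$ exactly when $r_+^2>a$.

(b) Take $\xi=0$ and $\omega_0=\operatorname{Re}\omega$. This shows that $\hat{\mathcal C}\ge0$ whenever $\hat\omega$ is real.

(c) Take $\xi=-\omega_0\sqrt P/(p^2+b)$ and use $P\le(p^2+b)^2-c^2$. This shows that $\hat{\mathcal C}>\hat\omega^2$ whenever $\hat\omega\ne0$ is real and $\hat\omega\hat\eta\ge0$.

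Finally, suppose $\hat\omega$ is real and $\hat K/r^2$ vanishes somewhere on $[r_+,\infty]$. Then either $0\le\hat\omega/\hat m\le\omega_H$ or $\hat\omega=\hat m=0$. In the first case (a) gives $\hat{\mathcal C}>0$, and in the second $\hat{\mathcal C}=\hat\mu^2>0$. So $\hat{\mathcal C}=0$ implies that $\hat K/r^2$ has no zero, as used in Case 1.

## Appendix C: Reduction to a scalar equation at high frequency

Let the limiting parameters be real, with $\hat{\mathcal C}>0$ and satisfying (c). To leading order $\mathcal P=\mathcal CE$ and $\mathcal G=ENE$.

The quartic $\det\mathcal G$ vanishes at the four roots of $\Delta$, so $\det\mathcal G=-[\mathcal C^2+O(\rho^3)]\Delta$. Thus $\Delta\mathcal G^{-1}$ is regular at the horizon. Equation (9) gives $\operatorname{tr}(\mathcal P\Delta\mathcal G^{-1})=2k$.

For a suitable sign $\varsigma$, the spectrum of $\varsigma\hat E$ avoids $(-\infty,0]$. Hence $R=(\varsigma\mathcal P)^{1/2}$ is analytic in $(\omega,\mu)$ within a distance $\epsilon\rho$ of the real parameters. By (8), $\hat Y=e^{\int k\,dr/\Delta}R^{-1}Y$ obeys
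$$\hat Y_*=\mathbb A\hat Y,\qquad r^2\mathbb A=\varsigma R(\Delta\mathcal G^{-1}-k\mathcal P^{-1})R,\qquad r^4\mathbb A^2=[\mathcal C+O(\rho)]\Delta-K^2 .$$
For real parameters $R^\dagger J=JR$, so $J\mathbb A$ is Hermitian. Since $\mathbb A$ is traceless, it is real.

To leading order, $\varsigma J\mathbb A$ is congruent to $J[\mathcal CN+k(\mu+\mathsf k)]/r^2$. This matrix has determinant $\mathcal C(K^2-\mathcal C\Delta)/r^4$ and trace $-2(c\,\mathcal C-\eta K)/r^2$. We claim that the trace is negative wherever the determinant is nonnegative.

We drop hats and take $\omega\ge0$ by symmetry. Suppose $\eta K\ge c\,\mathcal C>0$ at some finite $r$.

- If $\eta<0$, then $r^2-b\ge-c$ gives $|K|\le c(\omega-|\eta|)$. Hence $\eta K<c(\omega^2-\eta^2)\le c\,\mathcal C$, a contradiction.
- If $\eta>0$, then $\omega>0$ and $\mathcal C>\omega^2$ by (c). Hence $\mathcal C\Delta\ge(K+c\eta)^2-c^2\omega^2>K^2$, so the determinant is negative.

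At infinity, $\omega^2\ge\mathcal C$ forces $\omega\eta<0$ by (c). This proves the claim.

At each radius the negative directions of $\varsigma J\hat{\mathbb A}$ therefore form a nonempty, connected, open subset of the projective line. Choose a smooth field of such directions on $[r_+,\infty]$ and rotate it to the second basis vector. In this frame $|\mathbb A_{12}|\ge\epsilon\rho$.

Set $Z=\hat Y_1/\sqrt{\pm\mathbb A_{12}}$ and eliminate $\hat Y_2$. Every correction to $\mathbb A^2$ contains an $r_*$ derivative of a smooth coefficient, and hence a factor $\Delta/r^4$. This gives the differential equation (14). The function $W=O(\rho)$ is analytic in $(\omega,\mu)$ and real for real arguments.

Since $D^2\simeq\mathcal C^3$, the two eigenvectors in (10) are distinct and analytic. For real parameters they have $\mathcal F=0$, by the argument of Section III C. The identity $\mathcal G(\operatorname{adj}\mathcal P)\mathcal G=-(\det\mathcal G)\mathcal T$ shows that $\mathcal F$ is a nonzero multiple of $\hat Y^\dagger J\hat Y$. This form vanishes exactly on real directions. So $\beta$ is also analytic and real for real arguments.

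Cauchy's estimates and $|\operatorname{Im}\mu|\le C|\operatorname{Im}\omega|$ now give the stated bounds on $\operatorname{Im}W$ and $\operatorname{Im}\beta$.

## References

[1] P. Pani, E. Berti and L. Gualtieri, Phys. Rev. D **88**, 064048 (2013), arXiv:1307.7315; Phys. Rev. Lett. **110**, 241103 (2013).

[2] Ó. J. C. Dias, M. Godazgar and J. E. Santos, Phys. Rev. Lett. **114**, 151101 (2015).

[3] P. Hintz, arXiv:2609.33661.

[4] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (1983).

[5] *Growing-mode rigidity for coupled Kerr-Newman perturbations*, arXiv:2612.18145.

[6] C. Weller, D. Li, P. Wagle, Y. Chen and N. Yunes, arXiv:2610.03701.

[7] Ó. J. C. Dias and J. E. Santos, arXiv:2612.45420.

[8] *Quasinormal modes of Reissner-Nordström and Kerr-Newman black holes: Interplay between Matsubara frequency and algebraically special frequency*, arXiv:2612.23784.

[9] D. Yoshida, arXiv:2610.20500.

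[10] J.-K. Zhao, arXiv:2610.22274.

[11] S. W. Hawking and H. S. Reall, Phys. Rev. D **61**, 024014 (2000).

[12] Ó. J. C. Dias and J. E. Santos, JHEP **10** (2013) 156.

[13] O. Graf and G. Holzegel, arXiv:2205.02801; see also O. Graf, arXiv:2506.18524.

[14] D. Dold, arXiv:1509.04971.

[15] S. R. Green, S. Hollands, A. Ishibashi and R. M. Wald, Class. Quantum Grav. **33**, 125022 (2016).

[16] E. Berti and K. D. Kokkotas, Phys. Rev. D **67**, 064020 (2003); H. Kodama and A. Ishibashi, Prog. Theor. Phys. **111**, 29 (2004).

[17] J. E. Santos, arXiv:2612.23119.

[18] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (1969), Ch. V.

[19] A. Ashtekar and S. Das, Class. Quantum Grav. **17**, L17 (2000).

[20] J. B. Hartle and D. C. Wilkins, Commun. Math. Phys. **38**, 47 (1974).

[21] F. W. J. Olver, *Asymptotics and Special Functions* (1974); W. Wasow, *Linear Turning Point Theory* (1985).
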